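\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\D}{\slashed{D}}
\newcommand{\CF}{\mathcal{CF}^{\rm sa}}
\newcommand{\DD}{{\rm DD}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Fermi gerbe by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carey and Thiang proved that the Fermi gerbe of the quaternionic half-line Dirac operators generates $H^3(S^3,\ZZ)$, and hence that these operators generate the third homotopy group of the unbounded self-adjoint Fredholm operators. We give a simpler proof. One integration by parts shows that each operator has at most one state in the mass gap. This replaces both the computation of the essential spectrum and the classification of eigenfunctions. The argument also covers boundary conditions which are not quaternionic.
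\end{abstract}

\section*{Introduction}
Gerbes represent degree-three integral cohomology classes, much as line bundles represent those of degree two \cite{Hitchin,Murray}. Families of Dirac operators give rise to them through determinants of spectral subspaces \cite{CMM}. Carey and Thiang \cite{CT} applied this construction to the edge states of a Weyl semimetal, and named the result the \emph{Fermi gerbe}; a time-reversal invariant version appears in \cite{GT}. The main result of \cite{CT} concerns a family of half-line Dirac operators $\D(q)$, with boundary condition $q\in{\rm Sp}(1)\cong S^3$. It says that the Dixmier--Douady (DD) invariant of the Fermi gerbe is a generator of $H^3(S^3,\ZZ)$. As a consequence, the family generates $\pi_3(\CF)\cong\ZZ$, where $\CF$ is the space of unbounded self-adjoint Fredholm operators.

We will reprove both statements (Theorem \ref{thm:main} and Corollary \ref{cor:pi3}). Most of the work in \cite{CT} is spectral analysis. Self-adjointness comes from the theory of deficiency subspaces. The essential spectrum is found by Fourier transforming one operator and invoking independence of the choice of extension. The eigenfunctions are then classified, using elliptic regularity, an exponential ansatz and Pauli matrices.

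Our observation is that a count suffices. On the domain of $\D(q)$,
\begin{equation}\label{eqn:key}
\|\D(q)\psi\|^2=\|\psi\|^2+\|\psi'\|^2+2\,{\rm Im}\langle u,qu\rangle,\qquad \psi(0)=\begin{pmatrix}u\\ qu\end{pmatrix}.
\end{equation}
For $q\in{\rm Sp}(1)$, the last term is a Hermitian form on $\CC^2$ with at most one negative direction. So the \emph{entire} spectral subspace for the interval $(-1,1)$ has dimension at most one. Essential spectrum is thereby excluded from the interval, and any eigenfunction that we exhibit there is automatically the only one. Self-adjointness and continuity come together from unfolding the half-line. The passage to $\pi_3(\CF)$ uses only naturality of the DD-invariant, in place of its additivity under direct sums and Kuiper's theorem. We keep the final step of \cite{CT}, which is to clutch a Hopf bundle along the equator.

Some words on the origin of the ingredients are needed. Identities like Eq.\ \eqref{eqn:key} are a standard source of eigenvalue bounds for Dirac operators with boundary conditions, see e.g.\ \cite{BFSV}, and the dimension count is the usual variational principle (Glazman's lemma). Unfolding is a familiar device for chiral fermions, and absorbing $q$ into a unitary is as in \cite{CT,Thiang}. The exponential edge states are well known \cite{Witten,HWK,Thiang,CT}. There are now also general index theorems for families of self-adjoint extensions \cite{Ivanov,Prokhorova2}, and a formula for odd Chern characters in terms of Fermi points \cite{Horie}; we do not need these. Apart from basic spectral theory, we use the textbook properties of gerbes listed in Appendix \ref{sec:appendix}. Corollary \ref{cor:pi3} also uses Joachim's theorem $\pi_3(\CF)\cong\ZZ$, which its statement presupposes. All of these inputs are also used in \cite{CT}.

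\medskip

{\bf Notation}: Inner products are antilinear in the first variable, $H^1$ is the first Sobolev space, and $\psi'=d\psi/dz$. We identify ${\rm Sp}(1)$ with ${\rm SU}(2)$. The space $\CF$ carries the \emph{gap topology}, so a family $A(x)$ is continuous when $(A(x)+i)^{-1}$ is norm-continuous. We write $\sigma(A)$ for the spectrum of a self-adjoint $A$, and $E_I(A)$ for its spectral subspace for an interval $I$.

\section{Warm-up: Unfolding the half-line}
For $q\in{\rm U}(n)$, define an operator on $L^2(\RR_+;\CC^n\oplus\CC^n)$ by
\begin{equation*}
\D(q)=\begin{pmatrix}-i\frac{d}{dz} & 1\\ 1 & i\frac{d}{dz}\end{pmatrix},\qquad
{\rm Dom}(\D(q))=\left\{\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}\in H^1\;:\;\psi_2(0)=q\psi_1(0)\right\}.
\end{equation*}
The quaternionic family of \cite{CT} is the case $n=2$, $q\in{\rm SU}(2)$. Allowing any unitary $q$ costs nothing.

\begin{lemma}\label{lem:unfold}
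Each $\D(q)$ is self-adjoint, and $q\mapsto\D(q)$ is gap-continuous.
\end{lemma}
\begin{proof}
The formula
\begin{equation*}
(G_q\psi)(z)=\begin{cases}\psi_1(z), & z>0,\\ q^{-1}\psi_2(-z), & z<0,\end{cases}
\end{equation*}
defines a unitary onto $L^2(\RR;\CC^n)$, norm-continuous in $q$. The boundary condition says that $G_q\psi$ has no jump at $0$, so $G_q$ maps ${\rm Dom}(\D(q))$ onto $H^1(\RR;\CC^n)$. There,
\begin{equation*}
G_q\D(q)G_q^{-1}=-i\tfrac{d}{dz}+B_q,\qquad B_q=G_q\begin{pmatrix}0&1\\1&0\end{pmatrix}G_q^{-1}.
\end{equation*}
This is a fixed self-adjoint operator plus a bounded self-adjoint one, so it is self-adjoint. By the resolvent identity, its resolvents at $-i$ for two parameters $p,q$ differ in norm by at most $\|B_p-B_q\|$. Since $B_q$ and $G_q$ are norm-continuous, so is $(\D(q)+i)^{-1}$.
\end{proof}

\section{Spectrum of half-line Dirac operators in the mass gap}
Choose an orthonormal eigenbasis $u_1,\ldots,u_n$ for $q\in{\rm U}(n)$, and write
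\begin{equation*}
qu_j=(c_j-is_j)u_j,\qquad c_j,s_j\in\RR,\quad c_j^2+s_j^2=1.
\end{equation*}
Order it so that $s_j>0$ exactly when $j\leq m$. Thus $m\geq 0$ counts the eigenvalues of $q$ in the open lower half-plane.

\begin{proposition}\label{prop:count}
The space $E_{(-1,1)}(\D(q))$ has dimension $m$. It has the basis
\begin{equation*}
\phi_j(z)=e^{-s_jz}\begin{pmatrix}u_j\\ qu_j\end{pmatrix},\qquad \D(q)\phi_j=c_j\phi_j,\qquad 1\leq j\leq m.
\end{equation*}
In particular, $\D(q)$ has no essential spectrum in $(-1,1)$, and belongs to $\CF$.
\end{proposition}
\begin{proof}
For $\psi\in{\rm Dom}(\D(q))$, expanding the squares gives
\begin{equation*}
|{-i\psi_1'}+\psi_2|^2+|\psi_1+i\psi_2'|^2=|\psi|^2+|\psi'|^2-2\,\tfrac{d}{dz}\,{\rm Im}\langle\psi_1,\psi_2\rangle.
\end{equation*}
As $H^1$ functions vanish at infinity, integration over $\RR_+$ yields Eq.\ \eqref{eqn:key}. With $\psi_1(0)=\sum_j a_ju_j$, it follows that
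\begin{equation*}
\|\D(q)\psi\|^2\;\geq\;\|\psi\|^2-2\sum_{j=1}^n s_j|a_j|^2\;\geq\;\|\psi\|^2-2\sum_{j=1}^m s_j|a_j|^2.
\end{equation*}
By the spectral theorem, every non-zero $\psi\in E_{(-1,1)}(\D(q))$ lies in the domain and satisfies $\|\D(q)\psi\|<\|\psi\|$. So the linear map $\psi\mapsto(a_1,\ldots,a_m)$ is injective on $E_{(-1,1)}(\D(q))$, and this space has dimension at most $m$.

For $j\leq m$, the function $\phi_j$ lies in the domain. Since $u_j=(c_j+is_j)qu_j$,
\begin{equation*}
\D(q)\phi_j=e^{-s_jz}\begin{pmatrix}is_ju_j+qu_j\\ u_j-is_jqu_j\end{pmatrix}=c_j\phi_j,\qquad |c_j|<1.
\end{equation*}
These $m$ functions have linearly independent values at $z=0$, so they are a basis.
\end{proof}

\section{Fermi gerbe and its invariant}
We recall the definition from \cite{CT}. Let $X$ be a compact manifold, possibly with boundary, and let $F:X\rightarrow\CF$ be a continuous family with no essential spectrum in some interval $(-\delta,\delta)$. Then $X$ is covered by the open sets
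\begin{equation*}
U_\lambda=\{x\in X\,:\,\lambda\notin\sigma(F(x))\},\qquad |\lambda|<\delta.
\end{equation*}
For $\lambda<\mu$, the finite-dimensional spaces $E_{(\lambda,\mu)}(F(x))$ form a vector bundle over $U_\lambda\cap U_\mu$, because the projections onto them are contour integrals of the resolvent. The \emph{Fermi gerbe} $\mathcal{G}_F$ has the transition line bundles
\begin{equation*}
\mathcal{L}_{\lambda\mu}=\det E_{(\lambda,\mu)}(F),\qquad \mathcal{L}_{\mu\lambda}=\mathcal{L}_{\lambda\mu}^*,
\end{equation*}
with $\mathcal{L}_{\lambda\lambda}$ trivial. For $\lambda<\mu<\nu$, the isomorphism $\mathcal{L}_{\lambda\mu}\otimes\mathcal{L}_{\mu\nu}\cong\mathcal{L}_{\lambda\nu}$ is the exterior product. We write $\DD(F)\in H^3(X,\ZZ)$ for the DD-invariant of $\mathcal{G}_F$. Decreasing $\delta$ amounts to taking a subcover, so $\DD(F)$ is independent of $\delta$.

By Lemma \ref{lem:unfold} and Prop.\ \ref{prop:count}, this applies to $\D=\{\D(q)\}_{q\in{\rm Sp}(1)}$ with $\delta=1$.

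\begin{theorem}\label{thm:main}
The Dixmier--Douady invariant of the Fermi gerbe of $\{\D(q)\}_{q\in{\rm Sp}(1)}$ generates $H^3({\rm Sp}(1),\ZZ)\cong\ZZ$.
\end{theorem}
\begin{proof}
The eigenvalues of $q\in{\rm SU}(2)$ are $c\mp is$, where $c=\frac12{\rm tr}\,q$ is the height function on the 3-sphere and $s=\sqrt{1-c^2}$. For $q\neq\pm1$, let $\ell\subset\CC^2$ be the eigenline for $c-is$, with orthogonal projection $P_\ell$. The relation $q=c+is(1-2P_\ell)$ shows that $q\mapsto(c,\ell)$ is a homeomorphism
\begin{equation*}
{\rm SU}(2)\setminus\{\pm1\}\;\cong\;(-1,1)\times\CC\PP^1.
\end{equation*}

By Prop.\ \ref{prop:count}, the spectrum of $\D(q)$ in $(-1,1)$ is empty for $q=\pm1$, and otherwise consists of the simple eigenvalue $c$. Hence the two caps
\begin{equation*}
V=\{c>-\tfrac12\}\subset U_{-1/2},\qquad W=\{c<\tfrac12\}\subset U_{1/2}
\end{equation*}
refine the cover. Over $V\cap W\cong(-\frac12,\frac12)\times\CC\PP^1$, the transition line at $q$ is $\ker(\D(q)-c)$. It is identified with $\ell$, unitarily and continuously in $q$, by
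\begin{equation*}
\ell\ni u\;\longmapsto\;\sqrt{s}\,e^{-sz}\begin{pmatrix}u\\ qu\end{pmatrix}.
\end{equation*}
So the transition bundle is the tautological line bundle of $\CC\PP^1$, which has Chern number $-1$. By the clutching rule (G3) of Appendix \ref{sec:appendix}, $\DD(\D)$ is a generator.
\end{proof}

\begin{corollary}\label{cor:pi3}
The homotopy class of $\{\D(q)\}_{q\in{\rm Sp}(1)}$ generates $\pi_3(\CF)\cong\ZZ$.
\end{corollary}
\begin{proof}
First, a suitable $\delta$ exists for every continuous family over a compact $X$. Indeed, as noted in \cite{CT}, the norm of $(A+i)^{-1}$ modulo compact operators is $(1+d^2)^{-1/2}$, where $d\in(0,\infty]$ is the distance from $0$ to the essential spectrum of $A\in\CF$. So $d$ is continuous in $A$, and is bounded away from $0$ on compact sets. In particular, a homotopy $S^3\times[0,1]\rightarrow\CF$ has a Fermi gerbe, and naturality (G2) shows that its two ends have the same DD-invariant.

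The group $\pi_3(\CF)$ is infinite cyclic \cite{Joachim,Prokhorova1}. Let $F:S^3\rightarrow\CF$ represent a generator, and write $[\D]=k[F]$. Then $\D$ is homotopic to $F\circ f$ for a map $f:S^3\rightarrow S^3$ of degree $k$. Since $\mathcal{G}_{F\circ f}=f^*\mathcal{G}_F$, we get $\DD(\D)=k\cdot\DD(F)$. Theorem \ref{thm:main} forces $k=\pm1$.
\end{proof}

\begin{remark}
Prop.\ \ref{prop:count} says that $\psi\mapsto\psi_1(0)$ identifies the spectral subspaces of $\D(q)$ in the mass gap with those of the matrix $q$ for arcs of the lower unit semicircle. Determinants of spectral subspaces of $q$ define the basic gerbe on ${\rm SU}(n)$. For Dirac operators on a bounded interval, the analogous identification is in \cite{Mickelsson}.
\end{remark}

\section{5D Weyl Hamiltonian and general boundary conditions}
After Fourier transform along the boundary, the Weyl Hamiltonian on the 5D half-space becomes the family
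\begin{equation*}
h(q;\varGamma)=\begin{pmatrix}-i\frac{d}{dz} & q^*\\ q & i\frac{d}{dz}\end{pmatrix},\qquad \psi_2(0)=\varGamma\psi_1(0),
\end{equation*}
where the quaternion $q$, viewed as a $2\times2$ matrix, is the boundary momentum. The following was shown in \cite{CT} for $\varGamma\in{\rm Sp}(1)$. As Prop.\ \ref{prop:count} makes no use of quaternions, that restriction can be dropped.

\begin{corollary}
For every $\varGamma\in{\rm U}(2)$, the DD-invariant of the Fermi gerbe of $\{h(q;\varGamma)\}_{q\in{\rm Sp}(1)}$ generates $H^3({\rm Sp}(1),\ZZ)$.
\end{corollary}
\begin{proof}
Conjugation by ${\rm diag}(1,q^{-1})$ turns $h(q;\varGamma)$ into $\D(q^{-1}\varGamma)$, and identifies the two Fermi gerbes. By Lemma \ref{lem:unfold} and Prop.\ \ref{prop:count}, a path from $\varGamma$ to $1$ in ${\rm U}(2)$ gives a homotopy in $\CF$ to $q\mapsto\D(q^{-1})$. Inversion is a homeomorphism of ${\rm Sp}(1)$, so the claim follows from Theorem \ref{thm:main}.
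\end{proof}

Protection of the Fermi surface follows as in \cite{CT}. Deform the family continuously, keeping $(-1,1)$ free of essential spectrum. If a Fermi level $\mu\in(-1,1)$ were not an eigenvalue of any operator in the deformed family, then $U_\mu$ alone would cover the sphere, and the DD-invariant would vanish. So every such level is attained by an edge state.

\appendix
\section{Bundle gerbes}\label{sec:appendix}
A gerbe on an open cover $\{U_i\}$ of $X$ consists of Hermitian line bundles $\mathcal{L}_{ij}$ over $U_i\cap U_j$, with an associative unitary product $\mathcal{L}_{ij}\otimes\mathcal{L}_{jk}\cong\mathcal{L}_{ik}$. After passing to a good refinement, choose unit sections $e_{ij}$ and write $e_{ij}e_{jk}=g_{ijk}e_{ik}$. The \v{C}ech class $[g]\in H^2(X,\underline{{\rm U}(1)})\cong H^3(X,\ZZ)$ is the DD-invariant. We use three standard properties, for which see \S4 of \cite{Murray}.
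\begin{itemize}
\item[(G1)] The invariant is unchanged on restricting the gerbe to a refinement of the cover.
\item[(G2)] It commutes with pullback along continuous maps.
\item[(G3)] Cover $S^3$ by two open caps $V,W$ meeting in an equatorial band. If $\mathcal{L}_{VW}$ has Chern number $k$ on the equator, then the invariant is $k$ times a generator of $H^3(S^3,\ZZ)$.
\end{itemize}
The first two are immediate from the definition. For the third, let $\omega$ be a Chern form of $\mathcal{L}_{VW}$, and let $\rho$ be a smooth function of the height which rises from $0$ to $1$ strictly inside the band. The invariant has the de Rham representative $\pm d\rho\wedge\omega$, whose integral over $S^3$ is $\pm k$ by Stokes' theorem.

\end{document}
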